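\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the 12-Flow Theorem\\ for Bidirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet's conjecture asks for a nowhere-zero 6-flow in any bidirected graph that has a nowhere-zero $\Z$-flow. DeVos obtained a nowhere-zero 12-flow. His proof and its later improvements start from a $\Z_2\times\Z_3$-flow satisfying a parity condition, and the existence of this flow takes a long structural argument.

We give a short, self-contained proof which does without the parity condition. When the parity is wrong, we let conservation fail by 2 at one vertex, and then correct the error along a single directed path in the double cover. The proof yields a nowhere-zero 11-flow.
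\end{abstract}

\section{Introduction}

Our graphs are finite, and loops and parallel edges are allowed. Each edge consists of two \emph{half edges}, one at each end. We write $e_h$ for the edge containing the half edge $h$, and $H(x)$ for the set of half edges at the vertex $x$. For $X\subseteq V(G)$, the set of edges between $X$ and $V(G)\setminus X$ is denoted $\delta(X)$. A set of edges is \emph{even} if it forms a subgraph with all degrees even.

In a \emph{signed graph} $G$ each edge $e$ has a sign $\sigma(e)=\pm1$, and is called \emph{positive} or \emph{negative} accordingly. For a set $F$ of edges, $\sigma(F)$ is the product of their signs. A cycle $C$ is \emph{unbalanced} if $\sigma(E(C))=-1$. An \emph{orientation} assigns $\tau(h)=\pm1$ to each half edge so that $\tau(h)\tau(h')=-\sigma(e)$ whenever $h,h'$ are the two halves of $e$. An oriented signed graph is called \emph{bidirected}. Reading $\tau(h)=1$ as a head and $\tau(h)=-1$ as a tail, a bidirected graph with no negative edge is an ordinary digraph.

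A function $\phi$ from $E(G)$ to an abelian group $\Gamma$ has \emph{boundary}
\[ \partial\phi(x)=\sum_{h\in H(x)}\tau(h)\phi(e_h) \qquad (x\in V(G)). \]
It is a \emph{$\Gamma$-flow} if $\partial\phi=0$, and it is \emph{nowhere-zero} if its support is all of $E(G)$. A \emph{$k$-flow} is a $\Z$-flow whose values are less than $k$ in absolute value. We write $\chi_v$ for the function on $V(G)$ which is 1 at $v$ and 0 elsewhere.

We use two standard operations. To \emph{reverse} an edge $e$, negate $\tau$ on both of its halves. If $\phi(e)$ is negated too, then $\partial\phi$ is unchanged, so the existence of a nowhere-zero $k$-flow depends only on the signed graph. To \emph{flip} at a vertex $x$, negate $\tau$ on $H(x)$ and $\sigma$ on $\delta(\{x\})$. This negates $\partial\phi(x)$ and changes no other boundary value, so it preserves the set of flows. A subgraph with no unbalanced cycle can be made all positive by flips: it suffices to do this for a spanning tree of each of its components.

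The subject is driven by the following problem.

\begin{conjecture}[Bouchet \cite{Bo}]
If a signed graph has a nowhere-zero $\Z$-flow, then it has a nowhere-zero $6$-flow.
\end{conjecture}

Bouchet obtained the bound 216, Z\'yka \cite{Zy} reduced it to 30, and DeVos \cite{De} to 12. It was then lowered to 11 by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ}, to 9 by Han, Li, Luo and Zhou \cite{HLLZ}, and to 8 by Echeverr\'ia and Henderschedt \cite{EH}. Our purpose is a simple proof of DeVos's theorem. It gives the bound 11 at no extra cost.

\begin{theorem}
\label{main}
If a signed graph has a nowhere-zero $\Z$-flow, then it has a nowhere-zero $11$-flow, and hence a nowhere-zero $12$-flow.
\end{theorem}

The proofs in \cite{De,DLLLZZ,HLLZ,EH} all start from one theorem, established in \cite{De,DLLLZZ}: there is a nowhere-zero $\Z_2\times\Z_3$-flow for which the support $F$ of the first coordinate has $\sigma(F)=1$. Nearly all of its difficulty lies in the condition $\sigma(F)=1$. Securing it takes a reduction to a special class of subcubic graphs, the Mesner--Watkins theorem on cycles through three vertices, an analysis of signed graphs without two disjoint unbalanced cycles, and a long induction.

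We neither use nor reprove that theorem. Instead we observe that when $\sigma(F)=-1$ cannot be corrected in the obvious way, the $\Z_3$-coordinate is a flow of an ordinary digraph. It then lifts to an integer flow with small values, and this leaves room to pay for the wrong parity with one augmenting path (Lemma \ref{repair}). To our knowledge this step is new. The other ingredients are versions of known lemmas, and are credited where they appear. Everything is proved below from the theorems of Euler and Menger.

\section{Lifting Modular Flows}

This section provides the two integer functions from which our flow will be assembled.

\begin{lemma}
\label{lift3}
Let $\phi$ be a $\Z_3$-flow of a bidirected graph $G$, with support $S$. Then $G$ has a $5$-flow $f$ which is zero outside $S$ and takes no value divisible by $3$ on $S$. If $S$ contains no unbalanced cycle, then $f$ can be chosen to be a $3$-flow.
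\end{lemma}

\begin{lemma}
\label{lift2}
Let $G$ be a connected bidirected graph, let $v\in V(G)$, and let $F\subseteq E(G)$ be even. There is a function $g:E(G)\to\{0,\pm1,\pm2\}$ which is $\pm1$ on $F$ and satisfies $\partial g=(1-\sigma(F))\chi_v$.
\end{lemma}

Lemma \ref{lift3} was obtained in \cite{DLLLZZ} from Petersen's matching theorem and a splitting lemma, and the case $\sigma(F)=1$ of Lemma \ref{lift2} is due to Cheng, Lu, Luo and Zhang \cite{CLLZ}. We derive the first from a classical fact about ordinary digraphs, whose proof we recall.

\begin{lemma}[Tutte \cite{Tu}]
\label{tutte}
Every $\Z_3$-flow $\phi$ of an ordinary digraph is congruent modulo $3$ to a $3$-flow.
\end{lemma}

\begin{proof}
Among the integer functions $f$ with $|f|\le2$ and $f\equiv\phi \pmod 3$, choose one minimizing $\sum_x|\partial f(x)|$, and reverse edges so that $f\ge0$. The values of $\partial f$ are multiples of 3 with sum zero. So if $f$ is not a flow, some vertex $x$ has $\partial f(x)<0$. Over the set of vertices reachable from $x$ by directed paths in the support of $f$, the sum of $\partial f$ is nonnegative. Hence one such path ends at a vertex $y$ with $\partial f(y)>0$. Subtracting 3 along this path contradicts the choice of $f$.
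\end{proof}

The \emph{double cover} of a bidirected graph $G$ is an ordinary digraph $\widetilde G$ with vertex set $V(G)\times\{\pm1\}$ (see \cite{CWZ} for earlier use of this cover in the study of flows). An edge of $G$ with half edges $h$ at $x$ and $h'$ at $x'$ gives two arcs,
\[ (x,-\tau(h))\to(x',\tau(h')) \qquad\text{and}\qquad (x',-\tau(h'))\to(x,\tau(h)). \]
A flip at $x$ merely exchanges the names of $(x,1)$ and $(x,-1)$. Given a function $\phi$ on $E(G)$, let $\widetilde\phi$ assign $\phi(e)$ to both arcs of $e$. Given a function $a$ on the arcs, let $\overline a(e)$ be the sum of its values on the two arcs of $e$. For each $h\in H(x)$, one arc of $e_h$ enters $(x,\tau(h))$ and the other leaves $(x,-\tau(h))$. Therefore
\begin{equation}
\label{cover}
\partial\widetilde\phi(x,s)=s\,\partial\phi(x)
\qquad\text{and}\qquad
\partial\overline a(x)=\partial a(x,1)-\partial a(x,-1).
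\end{equation}

\begin{proof}[Proof of Lemma \ref{lift3}]
By (\ref{cover}), $\widetilde\phi$ is a $\Z_3$-flow of $\widetilde G$. Lemma \ref{tutte} gives a 3-flow $a$ congruent to it, and $a$ must be zero wherever $\widetilde\phi$ is. So $f=\overline a$ is a 5-flow which is zero outside $S$ and satisfies $f\equiv2\phi\pmod 3$. If $S$ contains no unbalanced cycle, we instead flip to make $S$ positive and apply Lemma \ref{tutte} to the ordinary digraph $(V(G),S)$.
\end{proof}

Next consider a walk $W$ from $u$ to $v$ with edges $e_1,\ldots,e_n$, whose $i$th step departs along the half edge $h_i$. Put $s_0=1$ and $s_i=\sigma(e_1)\cdots\sigma(e_i)$. Define $g_W:E(G)\to\Z$ by starting from zero and adding $s_{i-1}\tau(h_i)$ to the value of $e_i$, for each $i$. The $i$th step contributes $s_{i-1}$ to the boundary at the vertex it leaves and $-s_i$ at the vertex it enters. These terms telescope to give
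\begin{equation}
\label{walk}
\partial g_W=\chi_u-s_n\chi_v.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lift2}]
Doubling the edges outside $F$ makes all degrees even. By Euler's theorem, $G$ therefore has a closed walk $W$ from $v$ which uses each edge of $F$ once and every other edge twice. Here $s_n=\sigma(F)$, so by (\ref{walk}) we may take $g=g_W$.
\end{proof}

\section{Reductions}

For $X\subseteq V(G)$, let $N(X)$ be the set of negative edges with both ends in $X$, including negative loops, and put
\[ d(X)=|\delta(X)|+2|N(X)|. \]
For every function $\phi$ on $E(G)$ we have
\begin{equation}
\label{cut}
\sum_{x\in X}\partial\phi(x)=\sum_{e\in\delta(X)}\pm\phi(e)+\sum_{e\in N(X)}\pm2\phi(e).
\end{equation}
Call $G$ \emph{sturdy} if it is connected and no set $X$ has $d(X)\in\{1,2\}$, even after a sequence of flips. We need two facts about sturdy graphs, which are proved in Sections \ref{sec:seymour} and \ref{sec:repair}.

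\begin{lemma}
\label{seymour}
Every sturdy bidirected graph has a $\Z_3$-flow $\phi$ and an even set $F$ of edges such that $\phi$ is nonzero on every edge outside $F$.
\end{lemma}

\begin{lemma}
\label{repair}
Let $G$ be a sturdy bidirected graph, and let $\psi:E(G)\to\Z$ be nowhere-zero with $\partial\psi=2\chi_v$ for some vertex $v$. Then $G$ has a nowhere-zero $\Z$-flow $\psi'$ with $|\psi'(e)|\le|\psi(e)|+2$ for every edge $e$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a counterexample to the 11-flow statement with $|V(G)|+|E(G)|$ minimum, and fix an orientation. By minimality $G$ is connected.

We first show that $G$ is sturdy. Suppose that $d(X)\in\{1,2\}$ after some flips. If just one edge appears on the right of (\ref{cut}), then every $\Z$-flow is zero on that edge, which is impossible. So exactly two edges $e,e'$ appear, both in $\delta(X)$, and every $\Z$-flow of $G$ has the same absolute value on $e$ and $e'$. Flip at an end of $e$, if necessary, to make $e$ positive, and contract it. The flows of $G/e$ are exactly the restrictions of the flows of $G$. Thus $G/e$ has a nowhere-zero $\Z$-flow, and by minimality a nowhere-zero 11-flow. Its extension to $G$ has the same absolute value on $e$ as on $e'$, so it is a nowhere-zero 11-flow of $G$, a contradiction.

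Now choose $\phi$ and $F$ as in Lemma \ref{seymour}, with $\sigma(F)=1$ if possible, and let $S$ be the support of $\phi$. Fix a vertex $v$, and take $f$ and $g$ from Lemmas \ref{lift3} and \ref{lift2}. Every edge outside $S$ lies in $F$, so on such an edge $f=0$ and $g=\pm1$.

\medskip
\noindent{\sl Case 1:} $\sigma(F)=1$.
\smallskip

Here $g$ is a flow, and as in \cite{DLLLZZ} we use the flow $f+3g$. It is not divisible by 3 on $S$, and it is $\pm3$ outside $S$. Its absolute value is at most $4+6=10$.

\medskip
\noindent{\sl Case 2:} $\sigma(F)=-1$.
\smallskip

If $S$ contained an unbalanced cycle $C$, then the symmetric difference of $F$ and $E(C)$ would be an even set of sign $1$ containing every edge outside $S$, contrary to our choice. So we may take $f$ to be a 3-flow. Put $\psi=3f+g$. On $S$ we have $|3f|\ge3>|g|$, and outside $S$ we have $\psi=\pm1$, so $\psi$ is nowhere-zero. Moreover $|\psi|\le6+2=8$ and $\partial\psi=2\chi_v$. Lemma \ref{repair} now gives a nowhere-zero flow of absolute value at most 10.

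\medskip
In both cases $G$ has a nowhere-zero 11-flow, a contradiction.
\end{proof}

\section{Seymour's Argument}
\label{sec:seymour}

Lemma \ref{seymour} asks for a nowhere-zero $\Z_2\times\Z_3$-flow with no condition on parity, and this follows by Seymour's method for the 6-flow theorem \cite{Se}. Signed versions of the method appear in \cite{Zy,De}. From DeVos and Nurse \cite{DN} we borrow the use of two edge-disjoint paths in place of a cycle, which avoids a reduction to cubic graphs.

\begin{lemma}
\label{adjust}
Let $K$ be a connected bidirected graph and let $\mu:V(K)\to\Z_3$. Suppose that $K$ is an unbalanced cycle, or that $K$ is all positive and $\sum_x\mu(x)=0$. Then $\mu$ is the boundary of a function $E(K)\to\Z_3$.
\end{lemma}

\begin{proof}
By (\ref{walk}), every $2\chi_u$ is a boundary in the first case, and every $\chi_u-\chi_v$ is a boundary in the second. In each case $\mu$ is a linear combination of these functions over $\Z_3$.
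\end{proof}

\begin{proof}[Proof of Lemma \ref{seymour}]
Let $G$ be sturdy. We prove the following for every $U\subseteq V(G)$, by induction on $|U|$. The lemma is the case $U=V(G)$.
\begin{quote}
There are a function $\phi:E(G)\to\Z_3$ and an even set $F\subseteq E(G[U])$ such that $\partial\phi$ is zero on $U$ and $\phi$ is nonzero on every edge outside $F$.
\end{quote}
This statement is unaffected by flips. If $U=\emptyset$, take $\phi=1$ and $F=\emptyset$. Otherwise, choose a minimal nonempty set $X\subseteq U$ which is joined to $U\setminus X$ by at most one edge. If $X$ could be split into two nonempty parts with at most one edge between them, then one of the parts would have no edge to $U\setminus X$, contradicting minimality. So $G[X]$ is 2-edge-connected or has just one vertex.

We choose a connected subgraph $K\subseteq G[X]$ with all degrees even. If $G[X]$ has an unbalanced cycle, let $K$ be this cycle. If not, flip to make $G[X]$ all positive, and proceed as follows.
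\begin{enumerate}
\item[(a)] If $X=V(G)$, let $K$ be a single vertex with no edges.
\item[(b)] If $X\ne V(G)$, then $|\delta(X)|=d(X)\ge3$ because $G$ is sturdy. So two distinct edges $e_1,e_2$ join $X$ to $V(G)\setminus U$. By Menger's theorem, their ends in $X$ are joined by two edge-disjoint paths in $G[X]$. Let $K$ be the union of these paths, which is a single vertex if the two ends coincide.
\end{enumerate}

Apply induction to $U'=U\setminus V(K)$ to obtain $\phi$ and $F'$, and let $F$ be the even set $F'\cup E(K)$. In cases (a) and (b) we arrange that $\sum_{x\in V(K)}\partial\phi(x)=0$. In (a) this already holds, since $\partial\phi$ is zero outside $K$ and has total zero by (\ref{cut}). In (b) we achieve it by resetting $\phi(e_1)$ and $\phi(e_2)$ to suitable nonzero values. This is possible because each $e_i$ has exactly one end in $K$, and every element of $\Z_3$ is a sum of two nonzero elements.

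In every case, Lemma \ref{adjust} now lets us change $\phi$ on $E(K)$ so that $\partial\phi$ is zero on $V(K)$. None of the altered edges has an end in $U'$, so $\partial\phi$ is zero on all of $U$. Since $\phi$ is still nonzero outside $F$, the induction is complete.
\end{proof}

\section{Repairing One Vertex}
\label{sec:repair}

It remains to prove Lemma \ref{repair}. The argument is a reachability argument like that of Lemma \ref{tutte}, carried out in the double cover. The path we seek plays the role of the directed ``tadpoles'' which Lu, Luo, Schubert, Steffen and Zhang \cite{LLSSZ} use to convert modular flows to integer flows.

\begin{proof}[Proof of Lemma \ref{repair}]
Reverse edges so that $\psi$ is positive everywhere. Suppose first that $\widetilde G$ has a directed path from $(v,1)$ to $(v,-1)$, and let $a$ be the indicator function of its arcs. Then $0\le\overline a\le2$, and $\partial\overline a=-2\chi_v$ by (\ref{cover}). So $\psi'=\psi+\overline a$ is the required flow.

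Suppose then that there is no such path, and let $R$ be the set of vertices of $\widetilde G$ reachable from $(v,1)$. The map $(x,s)\mapsto(x,-s)$ sends each arc to the reverse of the other arc of the same edge. Hence a directed path from $(v,1)$ to $(x,-1)$ yields one from $(x,1)$ to $(v,-1)$. As $(v,-1)\notin R$, it follows that $R$ never contains both $(x,1)$ and $(x,-1)$. After flips at vertices other than $v$, which leave $\partial\psi$ unchanged, we may therefore assume that $R=X\times\{1\}$ for some set $X$ containing $v$.

Consider the arcs with exactly one end in $R$. Each edge of $\delta(X)$ gives one such arc, each edge of $N(X)$ gives two, and the other edges give none. So there are $d(X)$ of them, and by the definition of $R$ they all enter $R$. By (\ref{cover}), the sum of $\widetilde\psi$ over these arcs is
\[ \sum_{x\in X}\partial\widetilde\psi(x,1)=\sum_{x\in X}\partial\psi(x)=2. \]
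Every arc carries a positive integer, so $d(X)\in\{1,2\}$. This contradicts the assumption that $G$ is sturdy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} A. Bouchet, Nowhere-zero integral flows on a bidirected graph, \emph{J. Combin. Theory Ser. B} 34 (1983), 279--292.

\bibitem{CWZ} B. Chen, J. Wang and T. Zaslavsky, Resolution of indecomposable integral flows on signed graphs, arXiv:1701.04494.

\bibitem{CLLZ} J. Cheng, Y. Lu, R. Luo and C.-Q. Zhang, Signed graphs: from modulo flows to integer-valued flows, \emph{SIAM J. Discrete Math.} 32 (2018), 956--965.

\bibitem{De} M. DeVos, Flows on bidirected graphs, arXiv:1310.8406.

\bibitem{DLLLZZ} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang and Z. Zhang, Flows on flow-admissible signed graphs, \emph{J. Combin. Theory Ser. B} 149 (2021), 198--221.

\bibitem{DN} M. DeVos and K. Nurse, A short proof of Seymour's 6-flow theorem, arXiv:2307.04768.

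\bibitem{EH} H. Echeverr\'ia and O. Henderschedt, Every flow-admissible signed graph has a nowhere-zero 8-flow, arXiv:2612.06685.

\bibitem{HLLZ} M. Han, J. Li, R. Luo and X. Zhou, Nowhere-zero 9-flows of signed graphs, arXiv:2611.27023.

\bibitem{LLSSZ} Y. Lu, R. Luo, M. Schubert, E. Steffen and C.-Q. Zhang, Flows on signed graphs without long barbells, arXiv:1908.11004.

\bibitem{Se} P. D. Seymour, Nowhere-zero 6-flows, \emph{J. Combin. Theory Ser. B} 30 (1981), 130--135.

\bibitem{Tu} W. T. Tutte, A contribution to the theory of chromatic polynomials, \emph{Canad. J. Math.} 6 (1954), 80--91.

\bibitem{Zy} O. Z\'yka, Nowhere-zero 30-flow on bidirected graphs, KAM Series 87-26, Charles University, Prague, 1987.

\end{thebibliography}

\end{document}
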